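\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=3.1cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{propdef}[thm]{Proposition-Definition}

\newcommand{\op}{\operatorname}
\newcommand{\rw}{\rightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mao}{\mathcal{O}}
\newcommand{\lieg}{\mathfrak{g}}

\begin{document}

\title{Wonderful varieties that are not spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luna proved that every wonderful variety in characteristic zero is spherical. We show that this fails in every positive characteristic, for every connected reductive group other than a torus. In odd characteristic we measure the failure exactly: the complexity of a wonderful variety is the number of simple roots at which its localization is a threefold. We classify these threefolds in all characteristics. As a consequence, Luna's theorem holds in odd characteristic when the orbits are separable.
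\end{abstract}

\section*{Introduction}

A smooth complete variety acted on by a connected reductive group $G$ is \textbf{wonderful} if its orbits are the strata of a strict normal crossing divisor whose components all meet. The model is the compactification of a symmetric space by De Concini and Procesi \cite{DCP}. In characteristic zero, Luna \cite{Lu1} proved that every wonderful variety is \textbf{spherical}: a Borel subgroup of $G$ has an open orbit in it. This theorem places wonderful varieties within the embedding theory of \cite{LV}, and it underlies their classification by spherical systems \cite{Lu3}, \cite{Lo}, \cite{BP}.

\medskip

Much of the theory has been carried over to characteristic $p>0$. Knop \cite{Kn2}, \cite{Kn3} studied localizations and spherical roots of varieties which are assumed to be spherical. Huruguen \cite{Hu} showed that regular compactifications and log homogeneous compactifications are spherical. His notion of regularity, adapted from \cite{BDP}, requires the orbits to be separable and each isotropy group to have an open orbit in the normal space. The point of Luna's theorem is that no condition on the normal spaces is needed when there is a single closed orbit. To our knowledge, it was not known whether this remains true in characteristic $p$.

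\medskip

In Section \ref{general} we show that it does not. The \textbf{complexity} of a $G$-variety is the smallest codimension of an orbit of a Borel subgroup. For every $p$ and every $G$, each integer between $0$ and the semisimple rank of $G$ is the complexity of a wonderful $G$-variety (Theorem \ref{examples}). We then locate the source of this phenomenon. To a wonderful variety $X$ and a simple root $\alpha$ one attaches a wonderful $\op{SL}(2)$-variety $X^\alpha$ of dimension at most three. For odd $p$, the complexity of $X$ is the number of simple roots for which $X^\alpha$ is a threefold (Theorem \ref{formula}). An example for $\op{Sp}(4)$ shows that this formula is false for $p=2$.

\medskip

In Section \ref{threefolds} we classify the wonderful $\op{SL}(2)$-threefolds for all $p$, allowing non-reduced isotropy groups (Theorem \ref{classification}). Up to a Frobenius twist of the action, they consist of a family of $\PP^2$-bundles over $\PP^1$ and of one compactification of $\op{PGL}(2)/\Gamma$ for each of the following groups $\Gamma$: the groups $\op{PGL}(2,\FF_q)$, the dihedral groups of order twice an odd number in characteristic $2$, and the icosahedral group in characteristic $3$. Each of these threefolds has an inseparable orbit. It follows that, for odd $p$, a wonderful variety with separable orbits is spherical, and hence regular in the sense of \cite{Hu} (Theorem \ref{separable}). Whether this last statement holds for $p=2$ is left open.

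\medskip

The study of a wonderful variety through its normal weights, its subvarieties of small rank and its big cells goes back to Luna \cite{Lu1}, \cite{Lu2}, and big cells were treated in arbitrary characteristic by Knop \cite{Kn2}. The one deep result that we use is Knop's theorem on the angles between spherical roots \cite{Kn3}. Our first examples combine a root subgroup with a Frobenius twist of itself. A similar device, applied to two different roots, gives a spherical subgroup of $\op{SL}(3)$ in \cite[Section 2]{Kn2}, and Frobenius twisted conjugation is a known source of actions with finitely many orbits, see \cite{FH}. The construction in Section \ref{construction} follows the valuative method of \cite{LV}. Compactifications of $\op{SL}(2)/\Gamma$ in characteristic zero were studied by Mukai and Umemura \cite{MU}. Threefolds with an open $\op{PGL}(2)$-orbit in characteristic $p$ appear in the recent works \cite{IKTT} and \cite{BT}.

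\section{The complexity of a wonderful variety}\label{general}

We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are irreducible, and $1$ counts as a power of $p$. Let $G$ be a connected reductive group, $B$ and $B^-$ opposite Borel subgroups, $T=B\cap B^-$, $U$ the unipotent radical of $B$ and $S$ the set of simple roots. An orbit $Gx$ is \textbf{separable} if the map $\lieg\rw T_x(Gx)$ is surjective. We write $c(X)$ for the complexity of a $G$-variety $X$.

\begin{defi}
A smooth complete $G$-variety $X$ is \textbf{wonderful} of rank $r$ if it contains a strict normal crossing divisor with irreducible components $D_1,\ldots,D_r$ such that, for every $I\subseteq\{1,\ldots,r\}$, the set
$$O_I=\{x\in X,\quad x\in D_i\Leftrightarrow i\notin I\}$$
is a single (nonempty) orbit of $G$.
\end{defi}

Throughout this section $X$ is such a variety. The closure $X_I=\bigcap_{i\notin I}D_i$ of $O_I$ is wonderful of rank $|I|$. We denote by $\Omega$ the open orbit and by $Y=O_\emptyset$ the closed one. There is a unique $B^-$-fixed point $z$ in $X$, and it lies in $Y$. The weight $\gamma_i$ of $T$ in $T_zX/T_zD_i$ is the $i$-th \textbf{normal weight} of $X$. The normal weights of $X_I$ are the $\gamma_i$ with $i\in I$. As there is only one closed orbit, $X$ embeds equivariantly in the projective space of a $G$-module, by \cite{Su}.

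\medskip

In Section \ref{bigcell} we express $c(X)$ in terms of the normal weights, and in Section \ref{first} we give the counterexamples to Luna's theorem. Sections \ref{fixed} and \ref{complexity} determine the linear relations between the normal weights when $p$ is odd.

\subsection{The big cell}\label{bigcell}

If $M$ is a subtorus of $T$, the fixed locus $X^M$ is smooth, with tangent spaces $(T_xX)^M$, see \cite{Fo}.

\begin{prop}\label{components}
For every orbit $O$ of $G$ in $X$, the connected components of $O^M$ are orbits of the centralizer $Z_G(M)$. In particular $X^T$ is finite, and no tangent weight at a point of $X^T$ is zero.
\end{prop}
\begin{proof}
The orbit $O$ is equivariantly homeomorphic to $G/H$ with $H$ reduced, so we may assume that it is separable. For $x\in O^M$ the map $\lieg^M\rw (T_xO)^M$ is then surjective. Hence every orbit of the connected group $Z_G(M)$ is open in $O^M$.
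\end{proof}

We use the theorem of Bia\l ynicki-Birula \cite{BB} in the following form. Let $\lambda$ be a one-parameter subgroup of $T$ and $Z$ a component of its fixed locus. The points $x$ such that $\lim_{t\rw0}\lambda(t)x\in Z$ form a locally closed subvariety, the \textbf{cell} of $Z$, which is a Zariski locally trivial bundle of affine spaces over $Z$. It is stable under the parabolic subgroup $P(\lambda)$ of those $g$ for which $\lambda(t)g\lambda(t)^{-1}$ has a limit at $0$. If $Z$ is a point, the cell is $T$-isomorphic to the part of the tangent space on which $\lambda$ is positive. In that case, any $T$-eigenfunctions on the cell which vanish at $Z$ and have independent differentials there are part of a system of coordinates.

\begin{propdef}\label{source}
Let $\lambda$ be dominant. We denote by $X^\lambda$ the component of its fixed locus which contains $z$, and by $X_\lambda$ the cell of $X^\lambda$. Then $X_\lambda$ is open in $X$, and the unipotent radical of $P(-\lambda)$ acts trivially on $X^\lambda$.
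\end{propdef}
\begin{proof}
This is as in \cite{Lu2} and \cite[Section 4]{Kn2}. Embed $X$ in $\PP(V)$ so that it spans $V$, and let $V_0$ be the eigenspace of lowest weight for $\lambda$. The points of $X$ with a nonzero component in $V_0$ form a dense open subset, whose set of limits is $X\cap\PP(V_0)$. So $X\cap\PP(V_0)$ is the component with an open cell. The group $P(-\lambda)$ stabilizes $V_0$, and its unipotent radical acts trivially on $V_0$. As $P(-\lambda)$ contains $B^-$, this component contains a $B^-$-fixed point, which is $z$.
\end{proof}

The weights of $T_zX$ are therefore nonnegative on all dominant $\lambda$. In other words, they are nonzero combinations of simple roots with nonnegative rational coefficients. We fix a regular dominant $\lambda$, so that $X^\lambda=\{z\}$, and we call $X_0:=X_\lambda$ the \textbf{big cell}. It is a $B$-stable affine space, contained in every $T$-stable open neighborhood of $z$. Let $f_i$ be an equation of $D_i\cap X_0$. The units on $X_0$ are constant, so $f_i$ is $U$-invariant and satisfies $f_i(tx)=\gamma_i(t)f_i(x)$ for $t\in T$.

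\begin{thm}\label{local}
The orbits of $U$ in $X_0$ are the fibers of $f=(f_1,\ldots,f_r):X_0\rw\Aff^r$. Consequently
$$c(X)=r-\op{dim}_{\mathbb{Q}}\langle\gamma_1,\ldots,\gamma_r\rangle.$$
If $X$ is spherical, the $D_i$ are the only $B$-stable prime divisors containing $Y$.
\end{thm}
\begin{proof}
The $f_i$ are part of a system of coordinates, so the fibers of $f$ are affine spaces of dimension $\op{dim}Y$. The set of points $x$ with $\op{dim}Ux\geqslant\op{dim}Y$ is open, $T$-stable and contains $z$, so it contains $X_0$. The orbits of a unipotent group in an affine variety are closed, and the first assertion follows. The orbits of $B$ in $X_0$ are thus the inverse images of the orbits of $T$ in $\Aff^r$, where $T$ acts with weights $\gamma_1,\ldots,\gamma_r$. This gives the other two assertions.
\end{proof}

\subsection{Counterexamples to Luna's theorem}\label{first}

Let $\mathcal{B}$ be the negative Borel subgroup of $\op{PGL}(2)$. We identify its torus with $\mathbb{G}_m$ through the positive root and write $u(c)$, $c\in k$, for its unipotent elements, so that $t\,u(c)\,t^{-1}=u(c/t)$.

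\begin{defi}\label{planes}
Let $q_1<q_2$ be powers of $p$. We denote by $Z(q_1,q_2)$ the plane $\PP^2$ with the following action of $\mathcal{B}$:
$$t\cdot[x_0:x_1:x_2]=[x_0:t^{q_1}x_1:t^{q_2}x_2],$$
$$u(c)\cdot[x_0:x_1:x_2]=[x_0+c^{q_1}x_1-c^{q_2}x_2:x_1:x_2].$$
We set $X(q_1,q_2):=\op{PGL}(2)\times^{\mathcal{B}}Z(q_1,q_2)$.
\end{defi}

\begin{thm}\label{examples}
For every subset $J$ of $S$ there is a wonderful $G$-variety of rank $2|J|$ and complexity $|J|$. Its normal weights are $q_1\alpha$ and $q_2\alpha$, for $\alpha\in J$.
\end{thm}
\begin{proof}
If $(x_1,x_2)\neq(0,0)$, the polynomial $c^{q_1}x_1-c^{q_2}x_2$ in $c$ is not constant, so it takes every value. The torus multiplies $x_2/x_1$ by the nontrivial character $t^{q_2-q_1}$. Hence the orbits of $\mathcal{B}$ in $Z(q_1,q_2)$ are the four strata of the divisor $x_1x_2=0$.

Each simple root $\alpha$ gives a homomorphism $B^-\rw\mathcal{B}$. It restricts to $\alpha$ on $T$ and to an isomorphism from the root subgroup $U_{-\alpha}$ to the unipotent radical of $\mathcal{B}$, and it kills the other root subgroups. The product $B^-\rw\mathcal{B}^J$ is surjective. Therefore
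$$G\times^{B^-}Z(q_1,q_2)^J$$
is wonderful, with the stated normal weights. Its complexity is given by Theorem \ref{local}.
\end{proof}

For instance, the open orbit of $X(1,q)$ is the quotient of $\op{PGL}(2)$ by the finite reduced group $\mathcal{B}(\FF_q)$, which is the isotropy group of $[0:1:1]$.

\subsection{Wonderful varieties and fixed points}\label{fixed}

Let $\alpha\in S$. Let $M$ be the largest subtorus of $T$ on which $\alpha$ is trivial, and $L_\alpha=Z_G(M)$. Choose $\lambda$ orthogonal to $\alpha$ and positive on the other simple roots, so that $P(\lambda)$ is the minimal parabolic subgroup $P_\alpha$. The weights of $T_zX$ which vanish on $\lambda$ are the multiples of $\alpha$. Comparing dimensions, we see that $X^\lambda$ is the component of $X^M$ through $z$.

\begin{propdef}\label{localization}
We call $X^\alpha:=X^\lambda$ the \textbf{localization} of $X$ at $\alpha$, and we denote by $m_\alpha$ the number of indices $i$ such that $\gamma_i$ is proportional to $\alpha$. Then $X^\alpha$ is a wonderful $L_\alpha$-variety of rank $m_\alpha$, whose orbits are its nonempty intersections with the orbits of $G$. If $m_\alpha>0$, then $\op{dim}X^\alpha=m_\alpha+1\leqslant3$.
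\end{propdef}
\begin{proof}
Let $I$ be the set of these indices. The varieties $(X_I)^\alpha\subseteq X^\alpha$ have the same dimension, so $X^\alpha\subseteq X_I$. For $i\in I$, the torus $M$ acts trivially on the fiber of $\mao(D_i)$ at $z$, hence at every point of $X^\alpha$. At a point $x$ of $X^\alpha$, the conormal lines of the $D_i$ through $x$ with $i\in I$ thus lie in $(T_x^*X)^M=T_x^*X^\alpha$. It follows that these $D_i$ cut out smooth divisors on $X^\alpha$, which meet transversally.

Let $J\subseteq I$. Every connected component of the smooth scheme $X_J\cap X^\alpha$ contains a fixed point of $B^-\cap L_\alpha$. By Proposition-Definition \ref{source} this point is fixed by $B^-$, so it is $z$. Hence $X_J\cap X^\alpha$ is irreducible, and so is its dense open subset $O_J\cap X^\alpha$. The latter is an orbit of $L_\alpha$ by Proposition \ref{components}. So $X^\alpha$ is wonderful of rank $m_\alpha$.

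Its dimension is at most $\op{dim}L_\alpha/M=3$, and its closed orbit $L_\alpha z$ is a point or a projective line. If it is a point, every $\gamma_i$ extends to a character of $L_\alpha$. This is impossible for a nonzero multiple of $\alpha$, so in that case $m_\alpha=0$.
\end{proof}

\begin{prop}\label{proportional}
If $\gamma_i$ and $\gamma_j$ are proportional, with $i\neq j$, then they are multiples of a simple root.
\end{prop}
\begin{proof}
We may replace $X$ by $X_{\{i,j\}}$. Write $a\gamma_i=b\gamma_j$ with positive integers $a$ and $b$. The rational function $g=f_i^a/f_j^b$ is $B$-invariant and not constant. The torus $T$ acts trivially on the fiber at $z$ of the $G$-linearized line bundle $\mathcal{L}=\mao(aD_i-bD_j)$.

Let $\alpha$ be a simple root which is not proportional to $\gamma_i$, and choose $\lambda$ as above. Then $m_\alpha=0$, so $X^\lambda=L_\alpha z$ is a point or a projective line. The weights of $\mathcal{L}$ at $z$ and $s_\alpha z$ are zero, so $\mathcal{L}$ is trivial on $X^\lambda$. Every line bundle on $X_\lambda$ is pulled back from $X^\lambda$, and therefore $\mathcal{L}$ is trivial on $X_\lambda$. Thus $aD_i-bD_j$ is the divisor of a rational function on $X_\lambda$. Restricting to $X_0$, we see that this function is a constant multiple of $g$. Its divisor is stable under $P_\alpha$, and the units on $X_\lambda$ are constant. So $g$ is an eigenvector of $P_\alpha$ with a character trivial on $B$, that is, $g$ is $P_\alpha$-invariant.

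If this held for all simple roots, $g$ would be $G$-invariant. This is absurd, because $G$ has an open orbit.
\end{proof}

\subsection{A formula for the complexity}\label{complexity}

\begin{thm}\label{formula}
Assume that $p\neq2$. For every wonderful $G$-variety $X$ we have
$$c(X)=\#\{\alpha\in S,\quad \op{dim}X^\alpha=3\}.$$
In particular $c(X)\leqslant|S|$ and $r\leqslant2|S|$, and both bounds are attained.
\end{thm}
\begin{proof}
Fix a scalar product invariant under the Weyl group. Knop proved that, for $p\neq2$, the valuation cone of a spherical variety is a fundamental domain for the finite group generated by the orthogonal reflections in its walls \cite[Section 4]{Kn3}. In particular, distinct spherical roots have a nonpositive scalar product.

Suppose that $\gamma_i$ and $\gamma_j$ are not proportional. By Theorem \ref{local}, the variety $X_{\{i,j\}}$ is a complete spherical embedding with one closed orbit and no color. By \cite{Kn1}, its valuation cone is generated by the valuations of its two boundary divisors. These form the basis dual to $(-\gamma_i,-\gamma_j)$. So the spherical roots are positive multiples of $\gamma_i$ and $\gamma_j$, and $(\gamma_i,\gamma_j)\leqslant0$.

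Now choose one normal weight on each ray that contains one. The chosen vectors lie in an open half-space and have pairwise nonpositive scalar products, so they are linearly independent. By Theorem \ref{local}, the complexity is $r$ minus the number of these rays. By Propositions \ref{proportional} and \ref{localization}, a ray containing more than one normal weight is spanned by a simple root $\alpha$ and contains exactly two, and this happens if and only if $\op{dim}X^\alpha=3$. This proves the formula and the bounds. They are attained by Theorem \ref{examples} with $J=S$.
\end{proof}

The assumption on the characteristic cannot be removed.

\begin{prop}
If $p=2$, there is a wonderful $\op{Sp}(4)$-variety of rank three and complexity one whose normal weights are pairwise non-proportional.
\end{prop}
\begin{proof}
Let $G$ preserve the form $\omega=x_1\wedge x_4+x_2\wedge x_3$. The quadratic forms whose polar form is a multiple of $\omega$ are the
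$$c\,(x_1x_4+x_2x_3)+a_1x_1^2+a_2x_2^2+a_3x_3^2+a_4x_4^2.$$
They form a $G$-module $W$. Let $P$ be the parabolic subgroup stabilizing the line $kx_1$, and let $Z$ be the blow-up of $\PP(W)$ at the point $[x_1^2]$. It is a $\PP^1$-bundle over its exceptional divisor $E=\PP^3$, which has coordinates $[c:a_2:a_3:a_4]$. We claim that the orbits of $P$ in $Z$ are the strata of the divisor formed by $E$ and the inverse images of the planes $c=0$ and $a_4=0$. The following substitutions belong to $P$, and we give their effect on the coefficients:
$$\begin{array}{ll}
x_4\mapsto x_4+ux_1: & a_1\mapsto a_1+cu+a_4u^2,\\
x_2\mapsto x_2+ux_1,\ x_4\mapsto x_4+ux_3:\quad & a_1\mapsto a_1+a_2u^2,\ a_3\mapsto a_3+a_4u^2,\\
x_3\mapsto x_3+ux_1,\ x_4\mapsto x_4+ux_2: & a_1\mapsto a_1+a_3u^2,\ a_2\mapsto a_2+a_4u^2.
\end{array}$$
Each fiber of $Z\setminus E\rw E$ lies in one orbit: use the first substitution if $(c,a_4)\neq(0,0)$, and the other two otherwise. It remains to find the orbits in $E$. If $a_4\neq0$, we can make $a_2=a_3=0$, and the torus rescales $c/a_4$. The plane $a_4=0$ is the plane of quadratic forms in $x_2,x_3$, in which the orbits of $\op{SL}(2)$ are $c=0$ and $c\neq0$. This proves the claim.

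So $G\times^PZ$ is wonderful of rank three. The forms $x_1,\ldots,x_4$ have weights $-\varepsilon_1,-\varepsilon_2,\varepsilon_2,\varepsilon_1$, and $z$ is the point $[x_2^2]$ of $E$. The normal weights are therefore $2\varepsilon_1-2\varepsilon_2$, $2\varepsilon_2$ and $2\varepsilon_1+2\varepsilon_2$.
\end{proof}

\section{Wonderful threefolds}\label{threefolds}

Until the end of Section \ref{classif} we take $G=\op{SL}(2)$, with $B$ upper triangular, simple root $\alpha$ and reflection $s$. We write $\overline{G}$, $\overline{B}$ and $\overline{T}$ for the images of $G$, $B$ and $T$ in $\op{PGL}(2)$. A \textbf{wonderful threefold} is a wonderful $G$-variety of dimension three. By Proposition-Definition \ref{localization} it has rank two. In Section \ref{construction} we construct those which do not appear in Definition \ref{planes}. We describe the boundary of an arbitrary wonderful threefold in Section \ref{boundary}, and we prove in Section \ref{classif} that our list is complete.

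\subsection{The compactifications $X_\Gamma$}\label{construction}

We recall Dickson's classification of the finite subgroups of $\op{PGL}(2,k)$, see \cite{Fa}. An orbit of such a group in $\PP^1$ will be called \textbf{special} if it is not free. A subgroup of order prime to $p$ is cyclic or has three special orbits. A subgroup of order divisible by $p$ fixes a point of $\PP^1$, or is conjugate to $\op{PSL}(2,\FF_q)$ with $q$ odd, or is conjugate to a group of the following table. Each entry stands for one conjugacy class.
$$\begin{array}{l|c|c|c|c|c}
\Gamma & p & q & \nu & a & b\\ \hline
\op{PGL}(2,\FF_q) & \text{any} & q & q+1 & q+1 & q(q-1)\\
\text{dihedral of order }2\nu,\ \nu\geqslant5\text{ odd} & 2 & 2 & \nu & \nu & 2\\
\mathfrak{A}_5 & 3 & 3 & 5 & 10 & 12
\end{array}$$
A group $\Gamma$ of the table has two special orbits. The first has $a$ points and stabilizers of order $q(q-1)$. The second has $b$ points and stabilizers of order $\nu$. In every case $a$ and $\nu$ are prime to $p$, we have $\nu>q$, and $b=(q-2)a+2$.

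\begin{thm}\label{existence}
For every group $\Gamma$ of the table, the homogeneous space $\Omega=\overline{G}/\Gamma$ has a wonderful compactification $X_\Gamma$.
\end{thm}
\begin{proof}
We first construct the big cell. Let $\xi'$ and $\xi=(\xi_1,\xi_2)$ be the first and second rows of a matrix in $G$. Left multiplication by $U$ fixes $\xi$ and sends $\xi'$ to $\xi'+c\xi$. Functions on $\Omega$ are the even functions on $G$ which are invariant on the right under the inverse image of $\Gamma$. We call them invariant for short.

Let $F(\xi)$ and $\Phi(\xi)$ be squarefree forms of degrees $a$ and $b$ vanishing on the two special orbits. Then $j=\Phi^\nu/F^{q(q-1)}$ is a coordinate on $\PP^1/\Gamma$. Write
$$dj/j=h(\xi)\,(\xi_1d\xi_2-\xi_2d\xi_1).$$
The function $h$ is invariant and homogeneous of degree $-2$. It has no zero or pole outside the special orbits, and it has simple poles along $\Phi=0$ because $p$ does not divide $\nu$. As $b=(q-2)a+2$, it is a constant multiple of $F^{q-2}/\Phi$. Hence the three functions
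$$f_2=\frac{F^{q-2}}{\Phi},\qquad f_1=jf_2^q=\frac{\Phi^{\nu-q}}{F^q},\qquad y=\frac{dF_\xi(\xi')}{a\,F(\xi)}$$
are invariant. Left translation by $T$ scales $f_1$, $f_2$ and $y$ by the characters $q\alpha$, $\alpha$ and $\alpha$. The group $U$ fixes $f_1$ and $f_2$, and by Euler's identity it sends $y$ to $y+c$.

Let $\Omega_0\subset\Omega$ be the open set $F\Phi\neq0$. The function $y$ trivializes the $U$-torsor $\xi:G\rw\Aff^2\setminus\{0\}$ over $F\Phi\neq0$. An invariant function of $\xi$ which is regular there and homogeneous of degree $2d$ belongs to $f_2^{-d}k[j,j^{-1}]$. Therefore
$$k[\Omega_0]=k[y,f_1^{\pm1},f_2^{\pm1}].$$
Let $R=k[y,f_1,f_2]$. The group $B$ acts on $\op{Spec}R=\Aff^3$, and it is transitive on each of the three strata contained in the divisor $f_1f_2=0$.

\medskip

We show next that every $G$-invariant discrete valuation $v$ of $k(\Omega)/k$ is nonnegative on $R$. Extend $v$ to $k(G)$. The extension is $G$-invariant, because there are finitely many extensions and $G(k)$ has no proper subgroup of finite index. Choose a basis $\ell_0,\ell_1$ of the linear forms such that $v(\ell(\xi))=-l$ for all $\ell\notin k\ell_0$ and $v(\ell_0(\xi))=-l+\delta$ with $\delta\geqslant0$. By invariance, $v(\ell(\xi'))=v(\ell(\xi))$. Since $\ell_0(\xi')\ell_1(\xi)-\ell_1(\xi')\ell_0(\xi)$ is a nonzero constant, we get $\delta\leqslant2l$. For a homogeneous rational function $\Psi$ of $\xi$ we have
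$$v(\Psi)=\delta\op{ord}_{\ell_0}\Psi-l\op{deg}\Psi.$$
Now $f_1$ has degree $-2q$ and poles of order $q$, while $f_2$ has degree $-2$ and simple poles. So $v(f_1)\geqslant q(2l-\delta)\geqslant0$ and $v(f_2)\geqslant2l-\delta\geqslant0$. Finally $dF_\xi(\xi')$ is a linear combination of the translates $F(\xi+c\xi')$ of $F(\xi)$, so $v(y)\geqslant0$.

For each $\ell_0$ there is a $G$-invariant valuation with $l=1$ and $\delta=2$. It is the lowest degree for the grading of $k[G]$ in which $\ell_0(\xi),\ell_0(\xi')$ have degree $1$ and $\ell_1(\xi),\ell_1(\xi')$ have degree $-1$. Let $v_1$ and $v_2$ be the valuations obtained in this way from a factor $\ell_0$ of $\Phi$ and of $F$ respectively. Then $v_i(f_i)>0$ and $v_1(f_2)=v_2(f_1)=0$. The center of $v_i$ on $\op{Spec}R$ is $B$-stable, so it is the plane $f_i=0$. Thus $v_i$ is a positive multiple of the order along this plane, and
$$R=\{\varphi\in k[\Omega_0],\quad v_1(\varphi)\geqslant0\text{ and }v_2(\varphi)\geqslant0\}.$$

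\medskip

We can now construct $X_\Gamma$. Let $\sigma$ be an invariant power of $F\Phi$, large enough that $\sigma y$, $\sigma f_1$ and $\sigma f_2$ are regular on $\Omega$. Let $V\subset k[\Omega]$ be the $G$-module generated by these three functions and $\sigma$. For $\varphi\in V$ we have $v_i(\varphi)\geqslant v_i(\sigma)$. Hence $\sigma^{-1}V$ is contained in $R$, and it generates $R$. Let $X_\Gamma$ be the closure of the image of $\Omega$ in $\PP(V^*)$. Its affine chart $\sigma\neq0$ is $X_0=\op{Spec}R$, and the inverse image of $X_0$ in $\Omega$ is $\Omega_0$. So $\Omega$ is an open orbit of $X_\Gamma$, which meets $X_0$ along $f_1f_2\neq0$.

Every closed orbit of $X_\Gamma$ is the center of a $G$-invariant discrete valuation, given by an exceptional divisor of its normalized blow-up. This valuation is nonnegative on $R$, so the orbit meets $X_0$. Hence $X_\Gamma=G\cdot X_0$. It follows that $X_\Gamma$ is smooth, that its boundary is a strict normal crossing divisor with two components, and that the four strata are orbits.
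\end{proof}

\subsection{The boundary of a wonderful threefold}\label{boundary}

Let $X$ be a wonderful threefold. If $q$ is a power of $p$, we write $\PP^1_q$ for the projective line on which $G$ acts through the $q$-th power Frobenius map. We shall compute intersection numbers by the following rule. Let $C$ be a smooth $T$-stable rational curve with fixed points $x$ and $x'$ and tangent weight $\tau$ at $x$. A linearized line bundle with weights $\chi$ at $x$ and $\chi'$ at $x'$ has degree $(\chi-\chi')/\tau$ on $C$.

\begin{prop}\label{surfaces}
The variety $X$ has Picard number two and six $T$-fixed points. There are powers $e,q_1,q_2$ of $p$ such that $D_i\simeq\PP^1_e\times\PP^1_{eq_i}$, and $Y$ is the graph of the $q_i$-th power Frobenius map in $D_i$.
\end{prop}
\begin{proof}
Since $X_0$ is an affine space, $\op{Pic}X$ is freely generated by the closures of the two-dimensional cells. The classes of $D_1$ and $D_2$ are independent, because the units on $G$ are constant. The group $\op{Pic}\Omega$ is torsion, because $G\rw\Omega$ is finite and flat and $\op{Pic}G=0$. So there are two cells of dimension two. The reflection $s$ changes the signs of all tangent weights, so there are also two cells of dimension one and one of dimension zero. This gives six fixed points.

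Two of them lie on $Y$. A two-dimensional orbit contains at most two $T$-fixed points, as the reduced isotropy group of such a point is $T$ or its normalizer. Hence each $D_i$ has four fixed points. It is a rational surface with two one-dimensional cells, so it is a Hirzebruch surface. A curve of negative self-intersection would be $G$-stable, hence equal to $Y$. But the normal bundle of $Y$ in $D_i$ has positive weight at $z$ and the opposite weight at $sz$, so its degree is positive. Thus $D_i\simeq\PP^1\times\PP^1$.

The group $G$ acts nontrivially on both factors, and every nontrivial action on a projective line is isomorphic to some $\PP^1_q$. The closed orbit in $\PP^1_e\times\PP^1_{eq}$ is the graph of the $q$-th power map. It is isomorphic to $\PP^1_e$, so $e$ is the same for $D_1$ and $D_2$.
\end{proof}

The weights of $T_zX$ are $e\alpha$, $eq_1\alpha$ and $eq_2\alpha$. So the scheme-theoretic kernel of $e\alpha$ acts trivially on $X_0$, hence on $X$, and the action factors through $\overline{G}$. If $e>1$, the Lie algebra of the kernel of the action of $\overline{G}$ is an ideal of $\overline{\lieg}=\op{Lie}\overline{G}$ containing $\op{Lie}\overline{T}$. It is then the whole of $\overline{\lieg}$, and the action factors through the Frobenius map. We call $X$ \textbf{untwisted} if $e=1$. We have just seen that every wonderful threefold is obtained from an untwisted one by composing the action with a power of the Frobenius map.

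\medskip

We assume from now on that $X$ is untwisted and that $q_1\leqslant q_2$, and we write weights as integer multiples of $\alpha$. The normal weights are $\gamma_1=q_2$ and $\gamma_2=q_1$. Let $C_i$ and $C_i'$ be the rulings of $D_i$ through $z$, with tangent weights $1$ and $q_i$ at $z$. Let $w_i$ be the other fixed point of $C_i'$, so that $sw_i$ is the other fixed point of $C_i$. The tangent weights at $w_i$ are $1$, $-q_i$ and $\nu_i$, where $\nu_i\neq0$ is the weight normal to $D_i$.

\begin{prop}\label{bott}
We have
$$\frac1{q_1q_2}+\frac{q_1-1}{q_1\nu_1}+\frac{q_2-1}{q_2\nu_2}=0.$$
In particular $q_2>1$.
\end{prop}
\begin{proof}
We apply Bott's residue formula, which holds in any characteristic \cite{EG}, to the first Chern class of the threefold $X$. It says that $\sum(\tau_1+\tau_2+\tau_3)/(\tau_1\tau_2\tau_3)=0$, where the sum runs over the fixed points and the $\tau_i$ are the tangent weights. The points $x$ and $sx$ contribute equally, so
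$$\frac{1+q_1+q_2}{q_1q_2}-\sum_{i=1}^2\frac{1-q_i+\nu_i}{q_i\nu_i}=0.$$
This simplifies to the stated relation.
\end{proof}

\subsection{The classification}\label{classif}

\begin{thm}\label{classification}
The untwisted wonderful threefolds are the varieties $X(q_1,q_2)$ of Definition \ref{planes} and the varieties $X_\Gamma$ of Theorem \ref{existence}. They are pairwise non-isomorphic as $G$-varieties.
\end{thm}

These varieties are untwisted. The $X(q_1,q_2)$ are distinguished by their normal weights, and the $X_\Gamma$ by their open orbits. No $X_\Gamma$ maps equivariantly to $G/B^-$, because $\Gamma$ fixes no point of $\PP^1$. The rest of the theorem follows from the next three propositions.

\begin{prop}\label{bundle}
If there is an equivariant morphism $X\rw G/B^-$, then $q_1<q_2$ and $X\simeq X(q_1,q_2)$.
\end{prop}
\begin{proof}
We have $X=\overline{G}\times^{\mathcal{B}}Z$, where $Z$ is a smooth projective surface with three $T$-fixed points. By its cell decomposition, $Z$ is rational of Picard number one, so $Z\simeq\PP^2$. The curves $Z\cap D_1$ and $Z\cap D_2$ meet transversally at $z$ and nowhere else, so they are lines. In suitable coordinates they are $x_2=0$ and $x_1=0$, and the torus acts as in Definition \ref{planes}. By homogeneity, $u(c)$ adds $\kappa_1c^{q_1}x_1+\kappa_2c^{q_2}x_2$ to $x_0$ for some constants $\kappa_i$. These are nonzero because $z$ is the only fixed point of $\mathcal{B}$, and we can rescale them to $1$ and $-1$. Finally $q_1\neq q_2$, since otherwise $x_1/x_2$ would be $\mathcal{B}$-invariant.
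\end{proof}

\begin{prop}
If $q_1>1$, there is an equivariant morphism $X\rw G/B^-$.
\end{prop}
\begin{proof}
Choose coordinates $y,f_1,f_2$ on $X_0$, of weights $1,q_2,q_1$. The subgroup scheme $\mu_p$ of $\overline{T}$ fixes the point $x=(0,1,1)$ of $\Omega$. The map $\overline{\lieg}\rw T_xX$ is $\mu_p$-equivariant and kills $\op{Lie}\overline{T}$. The two root spaces have nontrivial weights for $\mu_p$, while $T_xX$ has only one nontrivial weight. So this map has rank at most one. It has rank one along $Y$, and by semicontinuity it has rank one at every point of $X$.

Its kernel defines an equivariant morphism $\varphi$ from $X$ to the projective plane of two-dimensional subspaces of $\overline{\lieg}$. The subspace spanned by the two root spaces is not in the image. Indeed, for odd $p$ it is not a subalgebra, and for $p=2$ it is a fixed point of $G$, whereas the only closed orbit in $\varphi(X)$ is the curve $\varphi(Y)$. Hence $\varphi(X)=\varphi(Y)$. This is the orbit of $\op{Lie}\mathcal{B}$, which is its own normalizer in $\overline{\lieg}$. So $\varphi(X)\simeq G/B^-$.
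\end{proof}

\begin{prop}
If $q_1=1$ and there is no equivariant morphism $X\rw G/B^-$, then $X\simeq X_\Gamma$ for a group $\Gamma$ of the table.
\end{prop}
\begin{proof}
Put $q=q_2$. Proposition \ref{bott} gives $\nu_2=1-q$. Exchanging the two rulings of $D_1$ if necessary, we may assume that $\nu:=\nu_1$ is positive. The pairs $(D_1\cdot C,D_2\cdot C)$ for the curves $C=C_1',C_2,C_2'$ are respectively
$$(q-\nu,\,1),\qquad(q,\,2-q),\qquad(1,\,1).$$

We first find the possible values of $\nu$. The weights at $w_1$ are $(1,-1,\nu)$ and those at $sw_2$ are $(-1,q,q-1)$. So the closures $\Delta_1$ and $\Delta_2$ of the cells of these two points are the components of the divisor $X\setminus X_0$, and they form a basis of $\op{Pic}X$. The translates of $\Delta_i$ have no common point, because $z\notin\Delta_i$. In particular $\Delta_i$ is nef.

We claim that $(C_1',C_2)$ is the dual basis. Let $w$ be $w_1$ or $sw_2$, and let $C$ be the ruling joining $w$ to $z$. Then $C\setminus\{w\}\subset X_0$, and $C$ meets the cell of $w$ transversally at $w$. It remains to see that the other divisor $\Delta_j$ does not contain $w$. If it did, take a local equation of it at $w$ which is a $T$-eigenfunction. This equation vanishes identically neither on $C$, whose weight at $w$ is negative, nor on the cell of $w$, whose weights are positive. Its own weight would then be both negative and positive. The claim follows.

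Hence $C_2'\equiv mC_1'+nC_2$ with nonnegative integers $m$ and $n$. Intersecting with $D_2$ and $D_1$ gives
$$m=1+n(q-2),\qquad m(\nu-q)=nq-1=m+2n-2.$$
Suppose that $n=0$. Then $\Delta_2\cdot Y=\Delta_2\cdot(C_2+qC_2')=1$. The canonical section of $\mao(\Delta_2)$ is a $B$-eigenvector with nonzero restriction to $Y$, so its weight is the fundamental weight. It generates a two-dimensional $G$-module without base points. This defines an equivariant morphism to $G/B^-$, which we have excluded.

So $n\geqslant1$. If $n=1$, then $\nu=q+1$. If $n\geqslant2$, then $m$ divides $2n-2$, which forces $q\leqslant3$. For $q=3$ we find that $n+1$ divides $4$, so $n=3$ and $\nu=5$. For $q=2$ we find $\nu=2n+1$. In all cases $(q,\nu)$ is one of the pairs of the table.

\medskip

We now identify the open orbit. The map $\overline{\lieg}\rw T_{w_1}D_1$ is surjective because $q_1=1$. Its kernel $\op{Lie}\overline{T}$ acts nontrivially on the normal line because $p$ does not divide $\nu$. So the map from $\overline{\lieg}$ to the logarithmic tangent bundle $T_X(-\op{log}D_1)$ is an isomorphism at $w_1$, hence on a neighborhood of $w_1$. Therefore $\Omega=\overline{G}/\Gamma$ for a finite reduced group $\Gamma$.

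The orbits of $\Gamma$ in $\PP^1$ correspond to the orbits of $\overline{B}$ in $\Omega$, with isomorphic stabilizers. On $X_0$ we have coordinates $y,f_1,f_2$ of weights $1,q,1$. By homogeneity, the element of $U$ with parameter $c$ adds a nonzero constant multiple of $c$ to $y$. As $f_2$ has weight $1$, it follows that $\overline{B}$ acts freely on $\Omega\cap X_0$. There remain two orbits, $\Omega\cap\Delta_1$ and $\Omega\cap\Delta_2$.

The cell of $w_1$ is a $B$-stable affine plane which does not meet $D_2$. The equation of $D_1$ is a coordinate on it, and a $B$-eigenfunction of weight $\nu$. So the stabilizer of a point of the cell outside $D_1$ maps into $\mu_\nu\subset\overline{T}$, and it contains $\mu_\nu$ if the other coordinate vanishes. The same argument applies to the cell of $sw_2$, with $q-1$ in place of $\nu$. Thus $\Gamma$ acts freely outside two orbits in $\PP^1$, and the prime-to-$p$ parts of the orders of their stabilizers are $\nu$ and $q-1$.

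These two numbers differ by at least two. They would be equal if $\Gamma$ fixed a point of $\PP^1$, and they would differ by one for $\op{PSL}(2,\FF_{q'})$ with $q'$ odd. By Dickson's classification, $\Gamma$ is a group of the table, namely the one with invariants $(q,\nu)$.

\medskip

It remains to see that $X$ is determined by $\Omega$. The divisor $\Delta=\Delta_1+\Delta_2$ lies in the interior of the nef cone, so it is ample. Its translates span a linear system without base points, which defines a finite morphism. Hence $X$ is the normalization in $k(\Omega)$ of the image of this morphism. Now $\Delta\cap\Omega$ is the divisor given by the two special orbits of $\Gamma$, and a rational function on $\Omega$ is determined up to a scalar by its divisor. So the restriction of the morphism to $\Omega$ depends only on $\Gamma$. All this applies to $X_\Gamma$ as well, and therefore $X\simeq X_\Gamma$.
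\end{proof}

\subsection{Separable orbits}

We return to an arbitrary connected reductive group $G$.

\begin{thm}\label{separable}
Assume that $p\neq2$, and let $X$ be a wonderful $G$-variety of rank $r$. If the orbits $O_{\{1\}},\ldots,O_{\{r\}}$ are separable, then $X$ is spherical. If all the orbits are separable, then $X$ is regular in the sense of \cite{Hu}.
\end{thm}
\begin{proof}
Suppose that $X$ is not spherical. By Theorem \ref{formula}, some localization $X^\alpha$ is a threefold. It is a wonderful threefold for the homomorphism $\op{SL}(2)\rw L_\alpha$. By Propositions \ref{surfaces} and \ref{bott}, one of its boundary divisors is a product of two lines, on one of which $L_\alpha$ acts through a positive power of the Frobenius map of $\op{PGL}(2)$. The open orbit of this divisor is not separable under $L_\alpha$. By Proposition-Definition \ref{localization} it is a component of $O_{\{i\}}^M$ for some $i$, where $M$ is the largest central torus of $L_\alpha$. But for $x\in O_{\{i\}}^M$ the surjection $\lieg\rw T_xO_{\{i\}}$ stays surjective on $M$-invariants, so this component is separable. This contradiction shows that $X$ is spherical.

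By Theorem \ref{local}, the embedding $X$ has no color. A smooth complete spherical embedding with no color and with separable orbits is regular by \cite[Theorem 1.5]{Hu}, which gives the last assertion.
\end{proof}

It is not enough to assume that the open orbit and the closed orbit are separable: three of the four orbits of $\op{PGL}(2)$ in $X_\Gamma$, including these two, are separable.

\end{document}
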